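\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\Kbar{\overline{K}}
\newcommand\Xbar{\overline{X}}
\newcommand\Sbar{\overline{S}}
\newcommand\frakg{\mathfrak{g}}
\newcommand\fraku{\mathfrak{u}}
\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\GG{\mathcal{G}}
\newcommand\BB{\mathcal{B}}
\newcommand\HH{\mathcal{H}}
\newcommand\UU{\mathcal{U}}
\newcommand\VV{\mathcal{V}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sha}{Sha}

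\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Tautological torsors over nonsplit del Pezzo surfaces]
{Tautological torsors under arbitrary forms\\ over nonsplit del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $S$ be a del Pezzo surface over a field, possibly with
  $\mathbf{ADE}$-singularities, and let $G$ be any form of the split reductive
  group attached to its root system. We prove that $S$ carries a tautological
  $G$-torsor if and only if $G$ is an inner form whose Tits class maps to the
  elementary obstruction. For smooth $S$ and two special kinds of forms,
  Derenthal and Hoffmann showed that such a torsor exists only if a universal
  torsor does. We show that this implication holds for all forms in degrees
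  $1,5,6,7,9$ and fails in degrees $2,3,4,8$. Over number fields, it fails
  exactly in degrees $2,4,8$, and every locally soluble surface of degree other
  than $2$ has a tautological torsor under a suitable form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Picard lattice of a smooth cubic surface over $\CC$ contains a root system
of type $\mathbf{E}_6$. The N\'eron--Severi torus is therefore a maximal torus in
a reductive group of this type, and the universal torsor of Colliot-Th\'el\`ene
and Sansuc \cite{CTS} induces a torsor under that group. Friedman and Morgan
\cite{FM} constructed an analogue of this \emph{tautological} torsor over singular
cubic surfaces, to which universal torsors do not descend.

Over a nonclosed field, universal torsors can fail to exist for arithmetic
reasons, and one may ask whether tautological torsors can replace them here as
well. Derenthal and Hoffmann \cite{DH} gave a negative answer when the surface is
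smooth and the group is split or contains the N\'eron--Severi torus. In this
paper, we allow every form of the group, and we allow singularities. The answer
then changes: there are smooth cubic surfaces with a tautological torsor and no
universal torsor, although none of them is defined over a number field.

\medskip

We now describe the general setting. Let $K$ be a field with separable closure
$\Kbar$ and Galois group $\Gamma$; a bar denotes base change to $\Kbar$. Let $X$
be a weak del Pezzo surface over $K$, that is, a smooth projective geometrically
integral surface whose anticanonical class $\kappa$ is nef and big. Let
$\pi: X \to S$ be the map to its anticanonical model. We call $S$ a \emph{del
Pezzo surface} of degree $d=(\kappa,\kappa)$. This covers all smooth del Pezzo
surfaces, for which $X=S$, and all del Pezzo surfaces with
$\mathbf{ADE}$-singularities over perfect fields; see \cite{Dem} for their
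geometry.

Put $\Lambda:=\Pic\Xbar$ and $\deg\lambda:=(\lambda,\kappa)$. The roots
\begin{equation*}
  \Phi:=\{\alpha\in\Lambda \mid (\alpha,\alpha)=-2,\ \deg\alpha=0\}
\end{equation*}
and the coroots $\alpha^\vee:=-(\alpha,\_)$ form a root datum \cite[\S 25]{Man},
and $\Gamma$ acts on $\Lambda$ through its Weyl group $W$. Let $G_0$ be the split
reductive group over $K$ with this root datum. Gille
\cite[Th\'eor\`eme~5.1(b)]{Gil} and Raghunathan \cite[Theorem~1.1]{Rag} proved the
following; see \cite[proof of Corollary~4.3]{DH} for this formulation.
\begin{itemize}
\item[(GR)] For every continuous homomorphism $\Gamma\to W$, the $K$-torus whose
  character lattice is $\Lambda$ with this action embeds into $G_0$ as a maximal
  torus, inducing the given root datum.
\end{itemize}
We fix such an embedding $T\subset G_0$ of the N\'eron--Severi torus $T$ of $X$.
The center $Z$ of $G_0$ is a split torus with character lattice $\Lambda/\ZZ\Phi$.
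Let $i:Z\to T$ be the inclusion. If $d\le 6$, then $Z=\Gm$, and $i$ is dual to
$\deg:\Lambda\to\ZZ$.

The set $\Delta$ of $(-2)$-curves on $\Xbar$ is a basis of a subsystem
$\Psi\subset\Phi$, whose set $\Psi^+$ of positive roots consists of the effective
roots. The root groups for $\Psi^+$ generate a unipotent $K$-subgroup
$U\subset G_0$. We put $B:=T\ltimes U$. A $B$-torsor $\BB$ over $\Xbar$ is
\emph{admissible} if the $T$-torsor $\BB/U$ is universal, that is, if the line
bundle $L_\lambda$ associated with each character $\lambda\in\Lambda$ has class
$\lambda$. A $G_0$-torsor over $\Sbar$ is \emph{tautological} if its pullback to
$\Xbar$ is induced from an admissible $B$-torsor. If $S$ is smooth, then $B=T$,
and this means that it is induced from the universal torsor. Over $\CC$, we
obtain the torsor of \cite[Theorem~3.1]{FM}.

A \emph{form} of $G_0$ is a group $G$ over $K$ together with an identification
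$\overline G=\overline G_0$. A $G$-torsor over $S$ is \emph{tautological} if its
base change to $\Kbar$ is. The action of $\gamma\in\Gamma$ on $G(\Kbar)$ is
$g\mapsto\varphi_\gamma(\gamma(g))$, where $\gamma(g)$ refers to $G_0$ and
$\varphi_\gamma$ is an automorphism of $\overline G_0$. The form is \emph{inner} if
each $\varphi_\gamma$ is conjugation by some $g_\gamma\in G_0(\Kbar)$. We then
choose the $g_\gamma$ locally constant with $g_1=1$. The cocycle
\begin{equation}\label{eq:tits}
  z_{\gamma,\delta}:=g_\gamma\,\gamma(g_\delta)\,g_{\gamma\delta}^{-1}\in Z(\Kbar)
\end{equation}
defines the \emph{Tits class} $t_G\in H^2(K,Z)$; compare \cite[\S 31]{KMRT}. Let
$e(X)\in H^2(K,T)$ be the \emph{elementary obstruction} to the existence of a
universal torsor over $X$, with the sign fixed in Section~\ref{sec:torsors}.

Finally, let $M\subset T$ be the subgroup whose character group is the divisor
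class group $\Lambda/\ZZ\Delta$ of $\Sbar$. The characteristic of $K$ is
\emph{good} for $S$ unless it is $2$ and $\Psi$ has a component of type
$\mathbf{D}$ or $\mathbf{E}$, or it is $3$ and $\Psi$ has a component of type
$\mathbf{E}$, or it is $5$ and $\Psi$ has type $\mathbf{E}_8$.

\begin{thm}\label{thm:A}
  Let $G$ be any form of $G_0$.
  \begin{itemize}
  \item[(i)] A tautological $G$-torsor over $S$ exists if and only if $G$ is inner
    and
    \begin{equation*}
      e(X)=i_*t_G \quad\text{in } H^2(K,T).
    \end{equation*}
  \item[(ii)] Suppose that one exists. If $S$ is smooth, then the groupoid of
    tautological $G$-torsors is equivalent to that of $T$-torsors over $K$. If the
    characteristic is good for $S$, then their isomorphism classes are in
    bijection with $H^1_{\mathrm{fppf}}(K,M)$.
  \end{itemize}
\end{thm}

The main theorem of \cite{DH} is the case where $S$ is smooth and either $G=G_0$,
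or $G$ contains $T$ compatibly with the root datum. In both cases
$g_\gamma\in T(\Kbar)$, so $i_*t_G=0$. (In \cite{DH}, torsors are compared over a
finite splitting field instead of $\Kbar$. This makes no difference, by (ii) and
Hilbert~90.) The next theorem says exactly how far the conclusion of \cite{DH}
extends to the other forms.

\begin{thm}\label{thm:B}
  Consider del Pezzo surfaces $S$ that have a tautological torsor under some form
  of $G_0$, although $X$ has no universal torsor.
  \begin{itemize}
  \item[(i)] Such a surface of degree $d$ exists over some field if and only if
    $d\in\{2,3,4,8\}$.
  \item[(ii)] Such a surface of degree $d$ exists over some number field if and
    only if $d\in\{2,4,8\}$.
  \end{itemize}
  The examples can be chosen smooth, and defined over $\QQ$ for $d\in\{2,4,8\}$.
\end{thm}

Over number fields, we can also decide when a suitable form exists.

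\begin{thm}\label{thm:C}
  Let $K$ be a number field.
  \begin{itemize}
  \item[(i)] If $d\le 6$, then $S$ has a tautological torsor under some form of
    $G_0$ if and only if $e(X)$ maps to zero in $H^2(K,T/Z)$.
  \item[(ii)] If $X$ has points over all completions of $K$ and $d\ne 2$, then $S$
    has a tautological torsor under some form of $G_0$. For $d=2$, there is a
    smooth counterexample over $\QQ$.
  \end{itemize}
\end{thm}

The proof of Theorem~\ref{thm:A} rests on the uniqueness of the admissible
reduction (Proposition~\ref{prop:rigid}), which extends \cite[Corollary~3.3]{DH}
to singular surfaces. It turns tautological $G$-torsors into $B$-torsors whose
descent data are twisted by \eqref{eq:tits}. To construct and compare those, we
adapt the lifting arguments of Friedman and Morgan \cite{FM} and of Derenthal and
Hoffmann \cite{DHdeg}. The latter paper proves existence for split degenerations,
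and uniqueness in very good characteristic. For singular surfaces in bad
characteristic, we settle existence, but obtain only a surjection onto
$H^1_{\mathrm{fppf}}(K,M)$ in place of a classification.

The cubic surface in Theorem~\ref{thm:B} arises by imposing the equation
$e(X)=i_*t_G$ generically. Generic splitting varieties for such classes were
constructed by Krashen \cite[\S 6]{Kra}. The main point here is that $e(X)$
survives. We prove this using permutation modules of divisors, a method familiar
from \cite{CTS} and from the work of Merkurjev and Scavia \cite{MS} on negligible
cohomology.

Section~\ref{sec:torsors} introduces twisted torsors, and Section~\ref{sec:split}
treats separably closed fields. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:existence}. We study its criterion degree by degree in
Section~\ref{sec:degrees}, construct the examples in Section~\ref{sec:examples},
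and deduce Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:proof}.

\section{Twisted torsors}\label{sec:torsors}

Let $Y$ be a variety and $H$ a smooth linear algebraic group over $K$. Let $z$ be
a normalized continuous $2$-cocycle of $\Gamma$ with values in the center of $H$.

\begin{definition}
  A \emph{$z$-twisted $H$-torsor over $Y$} is a right $H$-torsor $\HH$ over
  $\overline Y$ together with automorphisms $f_\gamma$ of the scheme $\HH$,
  covering the action of $\gamma\in\Gamma$ on $\overline Y$, such that
  \begin{equation}\label{eq:twisted}
    f_\gamma(ph)=f_\gamma(p)\,\gamma(h),\qquad
    f_\gamma f_\delta(p)=f_{\gamma\delta}(p)\,z_{\gamma,\delta}.
  \end{equation}
  On some open subgroup of $\Gamma$, the $f_\gamma$ are required to come from a
  model of $\HH$ over the corresponding finite extension. Isomorphisms are
  required to commute with the $f_\gamma$.
\end{definition}

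For $z=1$, these are $H$-torsors over $Y$, by Galois descent. If $H$ acts on an
affine $K$-scheme $V$ and the values of $z$ act trivially, then $\HH\times^HV$
descends to $Y$. In particular, conjugation gives a group scheme $\HH\times^HH$
over $Y$. The functor $\HH'\mapsto\Isom(\HH,\HH')$ identifies $z$-twisted
$H$-torsors with ordinary torsors over $Y$ under this group scheme, because the
two twists cancel.

\begin{lemma}\label{lem:inner}
  Let $G$ be an inner form of $G_0$, and define $z$ by \eqref{eq:tits}. Then
  $G$-torsors over $Y$ are equivalent to $z$-twisted $G_0$-torsors over $Y$, by a
  functor that preserves the underlying torsor over $\overline Y$.
\end{lemma}

\begin{proof}
  A descent datum for a $G$-torsor is an action $(f^\circ_\gamma)$ of $\Gamma$ with
  $f^\circ_\gamma(ph)=f^\circ_\gamma(p)g_\gamma\gamma(h)g_\gamma^{-1}$. The
  substitution $f_\gamma(p)=f^\circ_\gamma(p)g_\gamma$ turns these conditions into
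  \eqref{eq:twisted}.
\end{proof}

The universal torsor over $\Xbar$ is unique up to isomorphism, and its Galois
conjugates are universal. Hence it admits maps $f_\gamma$, defined at a finite
level, that satisfy the first equation in \eqref{eq:twisted}. Its automorphism
group is $T(\Kbar)$, so the second equation defines a cocycle with values in
$T(\Kbar)$. We let $e(X)$ be its class. Changing the $f_\gamma$ by a $1$-cochain
changes this cocycle by the coboundary of that cochain. This proves:

\begin{lemma}\label{lem:universal}
  Let $z$ take values in $T(\Kbar)$. A $z$-twisted universal torsor over $X$ exists
  if and only if $[z]=e(X)$. Twisting one of them by $T$-torsors over $K$ is an
  equivalence onto the groupoid of all of them. \qed
\end{lemma}

In particular, $e(X)=0$ if and only if $X$ has a universal torsor. We use two
facts from \cite[\S 2.2]{CTS}, see also \cite[Theorem~2.3.4]{Sko}. If
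$X(K)\ne\emptyset$, then $e(X)=0$. If $K$ has characteristic $0$ and $e(X)=0$,
then the inclusion of the constants has a $\Gamma$-equivariant retraction
\begin{equation}\label{eq:retraction}
  r:\Kbar(X)^\times\to\Kbar^\times,
\end{equation}
and consequently $\Br K\to\Br K(X)$ is injective.

Each $\lambda\in\Lambda^\Gamma$ is a character $T\to\Gm$. The class
$\lambda_*e(X)\in\Br K$ is the obstruction to descending $L_\lambda$ to $X$. Thus
$\kappa_*e(X)=0$.

\begin{lemma}\label{lem:order}
  We have $\gcd(d,12)\,e(X)=0$, and $\deg(\lambda)\,\lambda_*e(X)=0$ for every
  $\lambda\in\Lambda^\Gamma$.
\end{lemma}

\begin{proof}
  By restriction and norm, the degree of every closed point kills $e(X)$. The Chern
  classes $c_1^2$ and $c_2$ of $X$ are zero-cycles of degrees $d$ and $12-d$. This
  gives the first claim. The determinant of the cohomology of $L_\lambda$ is a line
  over $\Kbar$ with a twisted descent datum, which shows that
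  $\chi(L_\lambda)\,\lambda_*e(X)=0$. The same applies to $\lambda+\kappa$, which
  has the same obstruction class. By Riemann--Roch,
  $\chi(L_{\lambda+\kappa})-\chi(L_\lambda)=\deg\lambda+d$, and the second claim
  follows.
\end{proof}

\section{Isomorphisms of $B$-torsors and $G_0$-torsors}\label{sec:split}

In this section, $K=\Kbar$. We write $\nu\ge\mu$ if the class $\nu-\mu$ is
effective or zero. This is a partial order on $\Lambda$.

\begin{proposition}\label{prop:rigid}
  Let $\BB$ and $\BB'$ be admissible $B$-torsors over $X$. Every isomorphism
  between the induced $G_0$-torsors maps $\BB$ onto $\BB'$.
\end{proposition}

\begin{proof}
  Choose a closed embedding $G_0\subset\GL(V)$. For each weight $\mu$ of $V$, the
  subspace $V_{\ge\mu}:=\bigoplus_{\nu\ge\mu}V_\nu$ is $B$-stable. The bundle
  $\BB\times^BV_{\ge\mu}$ is an iterated extension of line bundles $L_\nu$ with
  $\nu\ge\mu$, and $\BB'\times^B(V/V_{\ge\mu})$ is an iterated extension of line
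  bundles $L_{\nu'}$ with $\nu'\not\ge\mu$. Here $\Hom(L_\nu,L_{\nu'})=0$. Hence the
  given isomorphism respects the subbundles defined by $V_{\ge\mu}$. In local
  trivializations of $\BB$ and $\BB'$, it is therefore a section of the
  scheme-theoretic stabilizer $B^\sharp\subset G_0$ of all $V_{\ge\mu}$.

  It remains to show that $B^\sharp=B$, for which we may take $K$ algebraically
  closed. The Lie algebra of $B^\sharp$ is the sum of that of $T$ and some root
  spaces $\frakg_\alpha$. Each of these maps some $V_\mu$ nontrivially to
  $V_{\mu+\alpha}$, so $\alpha$ is effective. Thus $B^\sharp$ has the same Lie
  algebra as its smooth subgroup $B$. It is therefore smooth with identity
  component $B$. By conjugacy of maximal tori, it is generated by $B$ and by
  elements normalizing $T$. The image $w\in W$ of such an element satisfies
  $w\mu\ge\mu$ for all weights $\mu$ of $V$. Since $w$ has finite order, $w\mu=\mu$.
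  The weights generate $\Lambda$, so $w=1$.
\end{proof}

\begin{lemma}\label{lem:outer}
  Let $\varphi$ be an automorphism of $G_0$. If both $\GG$ and $\varphi_*\GG$ are
  tautological, then $\varphi$ is inner.
\end{lemma}

\begin{proof}
  We may assume that $\varphi$ preserves $T$ and a Borel subgroup containing it.
  Let $V$ be a representation of $G_0$. Choose an ample class $h$ such that
  $(\_\,,h)$ is injective on the union of the weights of $V$ and $\varphi^*V$. The
  $B$-stable subspaces $\bigoplus_{(\mu,h)\ge n}V_\mu$ define a filtration of the
  vector bundle over $X$ associated with $V$ and any tautological torsor. Its
  quotients are the $V_\mu\otimes L_\mu$, so it is the Harder--Narasimhan
  filtration. The same holds for $\varphi^*V$.

  The bundle associated with $V$ and $\varphi_*\GG$ is also associated with
  $\varphi^*V$ and $\GG$. Hence $V$ and $\varphi^*V$ have the same weights. Taking
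  $V$ irreducible, we see that $\varphi$ fixes every dominant weight. Thus it is
  the identity on $T$, and so it is conjugation by a point of $T/Z$. This point
  lifts to $T$ since $Z$ is a torus.
\end{proof}

For $\beta\in\Psi^+$, we have
\begin{equation}\label{eq:cohomology}
  h^0(X,L_\beta)=h^1(X,L_\beta)=1,\qquad h^2(X,L_\beta)=0.
\end{equation}
Indeed, an effective divisor of class $\beta$ consists of $(-2)$-curves, which are
linearly independent; the class $-\kappa-\beta$ has negative degree; and
$\chi(L_\beta)=0$.

Let $U_n\subset U$ be generated by the root groups of height at least $n$ with
respect to $\Delta$. Then $U_n/U_{n+1}$ is the sum $\fraku_n$ of the root spaces of
height $n$. For a universal torsor $\TT$, put $\VV_n:=\TT\times^T\fraku_n$. The
lifts of $\TT$ to $B$ are classified by $H^1(X,\TT\times^TU)$. So each lift $\BB$
has an invariant
\begin{equation*}
  \eta(\BB)\in H^1(X,\VV_1)
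  =\bigoplus_{\alpha\in\Delta}\frakg_\alpha\otimes H^1(X,L_\alpha).
\end{equation*}
We call $\eta(\BB)$, and also $\BB$, \emph{nondegenerate} if all components
$\eta_\alpha$ are nonzero. The next lemma is essentially due to Friedman and Morgan
\cite[\S 3]{FM} over $\CC$; see also \cite{DHdeg}. We include a proof that works in
every characteristic.

\begin{lemma}\label{lem:descend}
  The $G_0$-torsor $\GG$ induced from an admissible $B$-torsor $\BB$ is a pullback
  from $S$ if and only if $\BB$ is nondegenerate. Moreover, $\pi^*$ is fully
  faithful on $G_0$-torsors.
\end{lemma}

\begin{proof}
  The last claim holds because $\pi_*\OO_X=\OO_S$ and $G_0$ is affine.

  Let $C\cong\PP^1$ be a $(-2)$-curve, of class $\alpha$. For
  $\beta\in\Psi^+\setminus\{\alpha\}$, we have $(\alpha,\beta)\ge-1$, so
  $H^1(C,L_\beta)=0$. The root groups for these $\beta$ generate a normal subgroup
  of $B$ with complement $TU_\alpha$, where $U_\alpha$ is the root group for
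  $\alpha$. Hence $\BB|_C$ reduces to $TU_\alpha$. Moreover,
  $\TT|_C\cong\alpha^\vee_*\OO(-1)$, and restriction is an isomorphism
  $H^1(X,L_\alpha)\to H^1(C,\OO(-2))$ since $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. Therefore
  $\GG|_C$ is induced, along the homomorphism $\SL_2\to G_0$ given by $\alpha$, from
  the extension of $\OO(1)$ by $\OO(-1)$ with class $\eta_\alpha$. If
  $\eta_\alpha\ne0$, then $\GG|_C$ is trivial. If $\eta_\alpha=0$, then its adjoint
  bundle has a summand $\OO(-2)$, so $\GG$ is not a pullback.

  Now let $\GG$ be trivial on every $(-2)$-curve, and let $\VV$ be the vector bundle
  given by an embedding $G_0\subset\GL_N$. We claim that $\VV|_D$ is globally
  generated for every effective divisor $D$ supported on $(-2)$-curves. If $D\ne0$,
  then $(D,D)<0$, so $D$ has a component $C$ with $(D-C,C)\le1$. Then
  $H^1(C,\VV(C-D))=0$, and all sections over $D-C$ lift to $D$. By induction,
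  $\VV|_D$ is globally generated along $D-C$. If $C$ meets the support of $D-C$, the
  same follows along $C$, because $\VV|_C$ is trivial. Otherwise $C$ is a connected
  component of $D$, and the claim is clear.

  Let $y$ be a rational point on an exceptional fiber. The spaces $H^0(D,\VV)$ are
  finite-dimensional, so the claim and the theorem on formal functions show that
  the stalk of $\pi_*\VV$ at $\pi(y)$ surjects onto the fiber of $\VV$ at $y$.
  Sections that form a basis at $y$ form a basis along the whole exceptional fiber,
  since it is connected and $\VV$ is trivial on its components. Thus $\VV$ is
  trivial over $\pi^{-1}(S')$ for a neighborhood $S'$ of $\pi(y)$. There, $\GG$ is
  given by a morphism to $\GL_N/G_0$. This quotient is affine because $G_0$ is
  reductive, so the morphism factors through $S'$. Hence $\GG$ descends locally on
  $S$, and these descents glue by full faithfulness.
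\end{proof}

\section{Existence and classification}\label{sec:existence}

We return to an arbitrary field $K$.

\begin{proposition}\label{prop:equivalence}
  If $G$ is not inner, then $S$ has no tautological $G$-torsor. If $G$ is inner,
  with cocycle $z$ as in \eqref{eq:tits}, then tautological $G$-torsors over $S$ are
  equivalent to $z$-twisted $B$-torsors over $X$ that are admissible and
  nondegenerate.
\end{proposition}

\begin{proof}
  The maps $T\leftarrow B\to G_0$ are defined over $K$, so Galois conjugates of
  admissible $B$-torsors are admissible, and conjugates of tautological
  $G_0$-torsors are tautological. Let $\GG$ be a tautological $G$-torsor over $S$.
  Its descent datum identifies $\overline\GG$ with the extension along
  $\varphi_\gamma$ of its $\gamma$-conjugate as a $G_0$-torsor. By
  Lemma~\ref{lem:outer}, $\varphi_\gamma$ is inner.

  If $G$ is inner, then Lemma~\ref{lem:inner} replaces $\GG$ by a $z$-twisted
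  $G_0$-torsor. By Proposition~\ref{prop:rigid}, $\pi^*\overline\GG$ contains exactly
  one admissible $B$-torsor $\BB$. It is therefore stable under all $f_\gamma$, and
  it is respected by all isomorphisms. Lemma~\ref{lem:descend} shows that
  $\GG\mapsto\BB$ is fully faithful with the stated essential image.
\end{proof}

Let $\TT$ be a $z$-twisted universal torsor. As $z$ is central in $G_0$, the group
scheme $\TT\times^TU$ and the vector bundles $\VV_n$ descend to $X$. The
$z$-twisted lifts $\BB$ of $\TT$ are classified by $H^1(X,\TT\times^TU)$, and
$\eta(\BB)$ lies in $H^1(X,\VV_1)$.

\begin{lemma}\label{lem:lift}
  Every $\eta\in H^1(X,\VV_1)$ is the invariant of a $z$-twisted lift $\BB$ of $\TT$.
  If $\eta$ is nondegenerate and the characteristic is good for $S$, then $\BB$ is
  unique up to isomorphism.
\end{lemma}

\begin{proof}
  The obstructions to lifting along the central extensions $U/U_{n+1}\to U/U_n$ lie
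  in $H^2(X,\VV_n)$, which vanishes by \eqref{eq:cohomology}. This gives existence.

  For uniqueness, put $\UU_n:=\BB\times^BU_n$. Any other lift with invariant $\eta$
  is given by a class in $H^1(X,\UU_1)$ that comes from $H^1(X,\UU_2)$. For $n\ge1$,
  consider the central extension and its connecting map
  \begin{equation*}
    0\to\VV_{n+1}\to\UU_n/\UU_{n+2}\to\VV_n\to0,\qquad
    \partial_n:H^0(X,\VV_n)\to H^1(X,\VV_{n+1}).
  \end{equation*}
  If $\partial_n$ is surjective, then every class in $H^1(X,\UU_{n+1})$ becomes
  trivial in $H^1(X,\UU_n/\UU_{n+2})$, so its image in $H^1(X,\UU_n)$ comes from
  $H^1(X,\UU_{n+2})$. By induction, it suffices to prove that all $\partial_n$ are
  surjective.

  We claim that $\partial_n(v)=\pm[\eta,v]$, and that this linear map is surjective.
  Both claims can be checked over $\Kbar$. There, the product of the root components
  of $v$, in a fixed order, is a global section $\tilde v$ of $\TT\times^TU_n$. If
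  $(u_{jk})$ is a \v{C}ech cocycle in $\TT\times^TU$ defining $\BB$, then
  $\partial_n(v)$ is represented by the commutators of the $u_{jk}$ with $\tilde v$.
  The commutator map $\fraku_1\times\fraku_n\to\fraku_{n+1}$ is the Lie bracket, which
  proves the first claim.

  Choose nonzero sections $s_\alpha$ of $L_\alpha$ for $\alpha\in\Delta$. Their
  products give sections $s_\beta$ of $L_\beta$, with divisors $D_\beta$, for all
  $\beta\in\Psi^+$. Since $\omega_X=\pi^*\omega_S$, we can also choose a generator
  $\omega$ of $\omega_X$ near the $(-2)$-curves. By Serre duality, $H^1(X,L_\beta)$
  is dual to
  \begin{equation*}
    H^1(X,\omega_X(-D_\beta))=H^0(D_\beta,\omega_X|_{D_\beta}).
  \end{equation*}
  Let $s'_\beta\in H^1(X,L_\beta)$ be the basis dual to $\omega|_{D_\beta}$.
  Multiplication by sections is dual to restriction, so
  $s_\beta s'_\alpha=s'_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta\in\Psi^+$.
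  Write $\eta=\sum_{\alpha\in\Delta}x_\alpha\otimes s'_\alpha$ with
  $0\ne x_\alpha\in\frakg_\alpha$. In these bases, $[\eta,\_]$ is the bracket
  \begin{equation*}
    \Bigl[\sum_{\alpha\in\Delta}x_\alpha,\_\Bigr]:\fraku_n\to\fraku_{n+1}
  \end{equation*}
  with a regular nilpotent element for $\Psi$. By a theorem of Springer
  \cite[\S 2]{Spr}, this map is surjective for all $n\ge1$ in good characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Suppose that a tautological $G$-torsor exists. By
  Proposition~\ref{prop:equivalence}, $G$ is inner and there is a $z$-twisted
  admissible $B$-torsor $\BB$. Applying Lemma~\ref{lem:universal} to $\BB/U$ gives
  $e(X)=i_*t_G$.

  Conversely, this equation provides a $z$-twisted universal torsor $\TT$. The
  nondegenerate vectors in $H^1(X,\VV_1)$ form a torsor over $K$ under $T/M$. The
  character lattice of this torus is the permutation module $\ZZ\Delta$, so there
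  is a nondegenerate $\eta$ over $K$ by Hilbert~90. Lemma~\ref{lem:lift} and
  Proposition~\ref{prop:equivalence} now give a tautological $G$-torsor. This
  proves (i).

  If $S$ is smooth, then $B=T$, and (ii) follows from
  Proposition~\ref{prop:equivalence} and Lemma~\ref{lem:universal}. In general,
  consider pairs $(\TT,\eta)$ with $\eta$ nondegenerate. On isomorphism classes, the
  map $\BB\mapsto(\BB/U,\eta(\BB))$ is surjective, and bijective in good
  characteristic, by Lemma~\ref{lem:lift}. Fix one pair. Twisting $\TT$ by a
  $T$-torsor $E$ over $K$ replaces the trivialized torsor of nondegenerate vectors
  by $E/M$. So pairs correspond to $T$-torsors $E$ with a $K$-point of $E/M$, that
  is, to fppf $M$-torsors over $K$.
\end{proof}

\section{Tits classes and the elementary obstruction}\label{sec:degrees}

For $d\le6$, Tits classes lie in $H^2(K,Z)=\Br K$. We first construct enough of
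them.

\begin{lemma}\label{lem:tits}
  Let $d\le6$ and $\beta\in\Br K$.
  \begin{itemize}
  \item[(i)] Let $J$ be a finite $\Gamma$-set whose \'etale algebra $K_J$ splits
    $\beta$. If $\kappa=\sum_{j\in J}\mu_j$ for an equivariant map $j\mapsto\mu_j$
    from $J$ to $\Lambda$, then $i_*\beta=0$.
  \item[(ii)] If $\beta$ is split by a cyclic extension of degree dividing $d$, then
    $\beta=t_G$ for an inner form $G$.
  \end{itemize}
\end{lemma}

\begin{proof}
  In (i), $\deg$ is the composite of $\lambda\mapsto((\lambda,\mu_j))_j\in\ZZ^J$ and
  the sum. So $i$ factors through $\Gm\to\Res_{K_J/K}\Gm$, and Shapiro's lemma
  applies.

  In (ii), we may assume $d\ge2$. Let $w\in W$ be a Coxeter element of a subsystem of
  type $7\mathbf{A}_1$, $3\mathbf{A}_2$, $\mathbf{A}_3+2\mathbf{A}_1$, $\mathbf{A}_4$,
  $\mathbf{A}_2+\mathbf{A}_1$ for $d=2,3,4,5,6$, respectively. It has order $d$ and
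  fixes only the multiples of $\kappa$. Hence $\sum_{j=0}^{d-1}w^j\mu=\kappa$ for any
  $\mu$ of degree $1$. The cyclic extension is given by a homomorphism
  $\Gamma\to\langle w\rangle$, and (GR) provides a corresponding torus
  $T_w\subset G_0$. The proof of (i), with $J=\langle w\rangle$, shows that $\beta$
  vanishes in $H^2(K,T_w)$. So $\beta$ is the boundary of a class in $H^1(K,T_w/Z)$,
  whose image in $H^1(K,G_0/Z)$ defines $G$.
\end{proof}

For $d=3$, let $P:=\Lambda/\ZZ\kappa$, the weight lattice of $\mathbf{E}_6$. Let
$A\cong(\ZZ/3)^3$ be the subgroup of $W$ generated by Coxeter elements of three
orthogonal subsystems $\mathbf{A}_2$. A Sylow $3$-subgroup of $W$ is the wreath
product $A\rtimes\ZZ/3$. Its elements outside $A$ centralize only the diagonal of
$A$. In particular, every abelian subgroup of $W$ of order $27$ is conjugate to $A$.

\begin{lemma}\label{lem:E6}
  Let $d=3$.
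  \begin{itemize}
  \item[(i)] If a subgroup $H\subset A$ fixes a nonzero element of $P$, then
    $\Lambda$ and its dual $\Lambda^\vee$ are permutation $H$-modules.
  \item[(ii)] The ring $\End_A(P)/3$ is commutative and local.
  \item[(iii)] Let $H\subset W$ be a $3$-group. A class in $H^1(H,\Lambda)$ that
    vanishes on all cyclic subgroups is zero.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $R:=\ZZ[\zeta]$ for a primitive cube root of unity $\zeta$, and put
  $\theta:=1-\zeta$. The weight lattice of $3\mathbf{A}_2$ is $R^3$, with
  $A=\langle\zeta\rangle^3$ acting coordinatewise. The root lattice of $\mathbf{E}_6$
  is generated by $\theta R^3$ and $(1,1,1)$, so
  \begin{equation*}
    P=\{(x_1,x_2,x_3)\in R^3\mid x_1+x_2+x_3\in\theta R\}.
  \end{equation*}

  (i) The group $H$ acts trivially on one coordinate. Up to conjugacy in $W$, it
  therefore lies in the group generated by the $3$-cycles $(e_1\,e_2\,e_3)$ and
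  $(e_4\,e_5\,e_6)$, where $h,e_1,\dots,e_6$ is a standard basis of $\Lambda$.

  (ii) The three summands of $P\otimes\QQ$ are irreducible and pairwise
  nonisomorphic. So an endomorphism is multiplication by some
  $(u_1,u_2,u_3)\in\QQ(\zeta)^3$. Testing it on $(1,-1,0)$ and $(0,1,-1)$ gives
  $u_j\in R$ and $u_1\equiv u_2\equiv u_3$ modulo $\theta$. Hence
  $\End_A(P)=\ZZ+\theta R^3$. The ideal $\theta R^3$ has index $3$, and its cube is
  $3\theta R^3$.

  (iii) Suppose that $H$ has a central element $w$ with $\Lambda^w=\ZZ\kappa$. Then
  restriction to $\langle w\rangle$ is injective, because
  $H^1(H/\langle w\rangle,\ZZ)=0$. Now assume $H\subset A\rtimes\ZZ/3$. If $H\cap A=1$,
  then $H$ is cyclic. If $H\cap A\ne1$ and $H\not\subset A$, then $H\cap A$ contains a
  nontrivial central element of $H$. It is diagonal, so it serves as $w$. Finally,
  let $H\subset A$. An element with three nontrivial coordinates serves as $w$. If
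  there is none, then one coordinate is trivial on all of $H$, since a $3$-group is
  not a union of three proper subgroups. Then $H^1(H,\Lambda)=0$ by (i).
\end{proof}

We call $X$ \emph{unobstructed} over a field $F\supset K$ if $\lambda_*e(X_F)=0$ for
all $\lambda\in\Lambda$ fixed by the absolute Galois group of $F$.

\begin{lemma}\label{lem:squarefree}
  If $d\in\{3,6\}$ and $e(X)=i_*\beta$ for some $\beta\in\Br K$, then $X$ is
  unobstructed over every extension of $K$.
\end{lemma}

\begin{proof}
  The hypothesis is stable under field extension, so let $\lambda\in\Lambda^\Gamma$
  and $n:=\gcd(d,\deg\lambda)$. We have $d\beta=\kappa_*e(X)=0$. Hence
  $\lambda_*e(X)=\deg(\lambda)\beta$ is killed by $d/n$. It is killed by $n$ due to
  Lemma~\ref{lem:order}. These two integers are coprime.
\end{proof}

\begin{proposition}\label{prop:degrees}
  \leavevmode
  \begin{itemize}
  \item[(i)] If $d\in\{1,5,7\}$, then $e(X)=0$.
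  \item[(ii)] If $d\in\{6,8,9\}$ and $X$ is unobstructed over all finite separable
    extensions of $K$, then $e(X)=0$.
  \item[(iii)] If $d=4$, $K$ has characteristic $0$, and $X$ is unobstructed over all
    finite extensions of $K$, then $e(X)=i_*\beta$ for some $\beta\in\Br K$ with
    $2\beta=0$.
  \item[(iv)] If $d=3$, $K$ is a number field, and $X$ is unobstructed over all
    completions of $K$, then $e(X)=0$.
  \end{itemize}
\end{proposition}

\begin{proof}
  Part (i) follows from Lemma~\ref{lem:order}. In (ii) and (iii), Shapiro's lemma
  shows that $e(X)$ is killed by every homomorphism from $T$ to a quasi-trivial
  torus, that is, a torus whose character lattice is a permutation module.

  (ii) It suffices to see that $\Lambda$ is a direct summand of a permutation
  $W$-module. For $d\in\{8,9\}$, it is itself one. For $d=6$, let $h_1,h_2$ be the
  classes of square $1$ and degree $3$, and let $c_1,c_2,c_3$ be those of square $0$
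  and degree $2$. One checks on a standard basis that
  \begin{equation*}
    \lambda=(\lambda,\kappa)\kappa-\sum_{j=1}^2(\lambda,h_j)h_j
    -\sum_{j=1}^3(\lambda,c_j)c_j.
  \end{equation*}
  This factors the identity of $\Lambda$ through $\ZZ\oplus\ZZ^2\oplus\ZZ^3$.

  (iii) The ten classes of square $0$ and degree $2$ come in five pairs with
  $c_j+c_j'=\kappa$. They generate the sublattice $\Lambda_2$ of classes of even
  degree. These five relations give an exact sequence
  \begin{equation*}
    0\to\ZZ^5\to\ZZ^{10}\oplus\ZZ\kappa\to\Lambda_2\to0
  \end{equation*}
  whose first two terms are permutation $W$-modules. The torus dual to $\Lambda_2$ is
  $T/i(\mu_2)$. By Hilbert~90, $H^2(K,T/i(\mu_2))$ injects into $H^2$ of a
  quasi-trivial torus. So $e(X)$ vanishes there, and comes from $H^2(K,\mu_2)$.

  (iv) We use the duality theorems for tori \cite[I, \S\S 2 and 4]{Mil}: for each
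  place $v$, the map $H^2(K_v,T)\to\Hom(\Lambda^{\Gamma_v},\Br K_v)$ is injective, and
  the groups $\Sha^2(K,T)$ and $\Sha^1(K,\Lambda)$ of everywhere locally trivial
  classes are finite and dual to each other. The first fact gives
  $e(X)\in\Sha^2(K,T)$. Let $\Sigma\subset W$ be the image of $\Gamma$. By
  Chebotarev's theorem, $\Sha^1(K,\Lambda)$ consists of classes in
  $H^1(\Sigma,\Lambda)$ that vanish on all cyclic subgroups. Restricting to a Sylow
  subgroup and applying Lemma~\ref{lem:E6}(iii), we see that it has no $3$-torsion.
  Since $3e(X)=0$, we conclude that $e(X)=0$.
\end{proof}

\section{Tautological torsors without universal torsors}\label{sec:examples}

We begin with cubic surfaces. Let $T'\subset T$ be the kernel of $\kappa$, a torus
with character lattice $P$. By Hilbert~90, $H^2(F,T')$ is the kernel of
$\kappa_*:H^2(F,T)\to\Br F$ for every field $F\supset K$. It is a module over
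$\End_\Gamma(P)$.

\begin{proposition}\label{prop:generic}
  Let $d=3$, and suppose that the image of $\Gamma$ in $W$ is $A$. For every
  $\xi\in H^2(K,T')$, there is a finitely generated extension $F/K$ with
  \begin{equation*}
    \ker\bigl(H^2(K,T')\to H^2(F,T')\bigr)=\End_A(P)\cdot\xi.
  \end{equation*}
\end{proposition}

\begin{proof}
  Choose a finite Galois extension $L/K$ with group $\Sigma$ such that $T$ splits over
  $L$ and $\xi$ is represented by a normalized cocycle
  $c_{\sigma,\tau}\in\Hom(P,L^\times)$ of $\Sigma$. Let $p_1,\dots,p_6$ be a basis of
  $P$. Grade the polynomial ring over $L$ in variables $x_{\tau,j}$, for
  $\tau\in\Sigma$ and $1\le j\le6$, by giving $x_{\tau,j}$ the weight $\tau p_j\in P$.
  Define $\sigma$-semilinear ring automorphisms by
  \begin{equation*}
    u_\sigma(x_{\tau,j}):=c_{\sigma,\tau}(\sigma\tau p_j)\,x_{\sigma\tau,j}.
  \end{equation*}
  The cocycle identity shows that, for $f$ homogeneous of weight $p$,
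  \begin{equation}\label{eq:projective}
    u_\varrho u_\sigma(f)=c_{\varrho,\sigma}(\varrho\sigma p)\,u_{\varrho\sigma}(f).
  \end{equation}
  So $\Sigma$ acts on the field $E$ of homogeneous fractions of weight $0$. Put
  $F:=E^\Sigma$. Then $E=F\otimes_KL$ is purely transcendental over $L$. A class in
  $H^2(K,T)$ that vanishes over $F$ therefore vanishes over $L$. By Hilbert~90, the
  kernel of $H^2(K,T)\to H^2(F,T)$ is thus the kernel of
  \begin{equation}\label{eq:kernel}
    H^2(\Sigma,\Hom(\Lambda,L^\times))\to H^2(\Sigma,\Hom(\Lambda,E^\times)).
  \end{equation}

  Let $D$ be the group of all nonzero homogeneous fractions modulo $L^\times$. It is a
  permutation $\Sigma$-module, with the homogeneous irreducible polynomials as a
  basis. Putting $N:=E^\times/L^\times$, we have exact sequences
  \begin{equation*}
    1\to L^\times\to E^\times\to N\to0,\qquad 0\to N\to D\to P\to0.
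  \end{equation*}
  Applying $\Hom(\Lambda,\_)$ gives connecting maps
  \begin{equation*}
    \Hom_\Sigma(\Lambda,P)\xrightarrow{\partial}H^1(\Sigma,\Hom(\Lambda,N))
    \xrightarrow{\partial'}H^2(\Sigma,\Hom(\Lambda,L^\times)).
  \end{equation*}
  The kernel of \eqref{eq:kernel} is the image of $\partial'$. Lifting
  $\phi\in\Hom_\Sigma(\Lambda,P)$ to a homomorphism into the homogeneous fractions and
  using \eqref{eq:projective}, we find that $\partial'\partial(\phi)$ is represented by
  $c_{\varrho,\sigma}\circ\phi$. Since $P^A=0$, we have
  $\Hom_\Sigma(\Lambda,P)=\End_A(P)$. So the image of $\partial'\partial$ is
  $\End_A(P)\cdot\xi$, and it remains to show that $\partial'$ has the same image.

  Write $D=D_0\oplus D_1$, where $D_0$ is spanned by the irreducible polynomials of
  weight $0$, and $D_1$ by the others. Then $N=D_0\oplus N_1$, where $N_1$ is the kernel
  of the surjection $D_1\to P$. By Hilbert~90, the inclusion of the permutation module
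  $D_0$ into $N$ lifts equivariantly to $E^\times$. Hence $\partial'$ vanishes on the
  summand $H^1(\Sigma,\Hom(\Lambda,D_0))$. On the other hand, the stabilizer $H$ of a
  basis element of $D_1$ fixes its nonzero weight. So $H^1(H,\Lambda^\vee)=0$ by
  Lemma~\ref{lem:E6}(i), and Shapiro's lemma gives $H^1(\Sigma,\Hom(\Lambda,D_1))=0$.
  Hence the other summand $H^1(\Sigma,\Hom(\Lambda,N_1))$ lies in the image of
  $\partial$.
\end{proof}

\begin{proposition}\label{prop:cubic}
  Let $K=\CC(a,b,c,s,t)$, and let $X$ be the cubic surface
  \begin{equation*}
    x_0^3+ax_1^3+bx_2^3+cx_3^3=0.
  \end{equation*}
  There are an inner form $G$ and a finitely generated extension $F/K$ such that $X_F$
  has a tautological $G_F$-torsor, but no universal torsor.
\end{proposition}

\begin{proof}
  The field of definition of the $27$ lines is $K_1:=K(a^{1/3},b^{1/3},c^{1/3})$, so we
  may assume that the image of $\Gamma$ in $W$ is $A$. Let $\beta$ be the class of the
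  symbol algebra $(s,t)_3$. By Lemma~\ref{lem:tits}(ii), $\beta=t_G$ for an inner form
  $G$. The classes $e:=e(X)$ and $e':=i_*\beta$ lie in the $3$-torsion of $H^2(K,T')$,
  which is a module over $\mathcal R:=\End_A(P)/3$.

  Over $K_1$, the surface has a rational point, so $e$ vanishes. But $e'$ does not,
  since the class of a line maps it to $\beta_{K_1}\ne0$. Hence $e'\notin\mathcal Re$.

  Let $K_2:=K(s^{1/3},u)$ with $u^3=c/(ab)$. Then $e'$ vanishes over $K_2$. In $K_2(X)$,
  the element
  \begin{equation*}
    b=-\frac{x_0^3+ax_1^3}{x_2^3+a(ux_3)^3}
  \end{equation*}
  is a norm from $K_2(X)(a^{1/3})$. So the nonzero class $(a,b)_3\in\Br K_2$ vanishes in
  $\Br K_2(X)$. By \eqref{eq:retraction}, $e$ does not vanish over $K_2$. Hence
  $e\notin\mathcal Re'$.

  Let $F$ be given by Proposition~\ref{prop:generic} for $\xi=e-e'$. Then $e_F=e'_F$, so
  $X_F$ has a tautological $G_F$-torsor by Theorem~\ref{thm:A}. If $e_F=0$, then
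  $e=\phi(e-e')$ for some $\phi\in\mathcal R$, that is,
  \begin{equation*}
    (1-\phi)e=-\phi e'.
  \end{equation*}
  By Lemma~\ref{lem:E6}(ii), one of $\phi$ and $1-\phi$ is a unit. This gives
  $e'\in\mathcal Re$ or $e\in\mathcal Re'$, a contradiction.
\end{proof}

The examples over $\QQ$ use the classical fact that at least one of $13$, $17$ and
$221=13\cdot17$ is a square in each completion of $\QQ$. The reciprocity argument
below is that of \cite[Exercise~5]{CF}. Let $Y\subset\PP^4_\QQ$ be defined by
\begin{equation}\label{eq:quartic}
  x_0x_3=x_1x_2,\qquad x_4^2+(x_3-221x_0)^2=30(221x_1^2+x_2^2).
\end{equation}

\begin{proposition}\label{prop:quartic}
  The surface $Y$ is a smooth del Pezzo surface of degree $4$ with points over all
  completions of $\QQ$. We have $e(Y)=i_*\beta\ne0$ for some $\beta\in\Br\QQ$ with
  $2\beta=0$.
\end{proposition}

\begin{proof}
  Setting $(x_0,\dots,x_3)=(1,x,y,xy)$ presents $Y$ as the double cover
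  \begin{equation*}
    x_4^2=(30-x^2)y^2+442xy+221(30x^2-221)
  \end{equation*}
  of $\PP^1\times\PP^1$. The discriminant of the right-hand side with respect to $y$ is
  $4\cdot6630\,q(x)$, where $q(x):=(x^2-13)(x^2-17)$. It has four distinct roots, so the
  branch curve and $Y$ are smooth. The generic fiber of $x:Y\to\PP^1$ is a conic with
  Brauer class
  \begin{equation}\label{eq:conic}
    (30-x^2,\,6630\,q(x))=(221,q(x))+(-1,3)\in\Br\QQ(x).
  \end{equation}
  To verify this equation, note that both sides have residue $17$ at $x^2=13$, residue
  $13$ at $x^2=17$, and no other nontrivial residue. They also agree at $x=\infty$,
  because $6630=3(47^2+1)$.

  The class $(-1,3)$ is ramified exactly at $2$ and $3$. So the fiber over $\infty$ has
  points at all other places. Both $2$ and $3$ are inert in $\QQ(\sqrt{221})$, and we
  have $q(3)=2^5$ and $q(1)=2^6\cdot3$. By \eqref{eq:conic}, the fiber over $3$ has a
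  $\QQ_2$-point, and the fiber over $1$ has a $\QQ_3$-point. The Hasse principle for
  Brauer groups now shows that $Y$ is unobstructed over every number field. So
  Proposition~\ref{prop:degrees}(iii) provides $\beta$.

  Suppose that $e(Y)=0$. The class \eqref{eq:conic} vanishes in
  $H^2(\Gamma,\overline\QQ(Y)^\times)\subset\Br\QQ(Y)$. Applying the retraction
  \eqref{eq:retraction}, we obtain
  \begin{equation*}
    (221,n_{13})+(221,n_{17})=(-1,3)\in\Br\QQ,
  \end{equation*}
  where $n_m:=r(x^2-m)$ is the norm of $r(x-\sqrt m)\in\QQ(\sqrt m)$. We add up the
  local invariants over the set $\Omega$ of places where $13$ is a square. The class
  $(221,n_{17})=(13,n_{17})$ vanishes at every place in $\Omega$. The class
  $(221,n_{13})=(17,n_{13})$ vanishes at every place outside $\Omega$, so it contributes
  $0$ by reciprocity. But $(-1,3)$ contributes $1/2$, since $3\in\Omega$ and
  $2\notin\Omega$. This is a contradiction.
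\end{proof}

\begin{proposition}\label{prop:degree2}
  There are smooth del Pezzo surfaces $X_1$ and $X_2$ of degree $2$ over $\QQ$, with
  points over all completions and without universal torsors, such that $X_1$ has a
  tautological torsor under some form of $G_0$, and $X_2$ has none under any form.
\end{proposition}

\begin{proof}
  Let $F$ be a quadratic field that splits $(-1,3)$. Over $F$, the fiber $x=\infty$ of
  $Y$ is a rational curve that dominates the base of the conic bundle $y:Y\to\PP^1$.
  Hence $Y_F$ is unirational, and the rational points of $\Res_{F/\QQ}Y_F$ are Zariski
  dense. Blowing up a general point of $Y$ with residue field $F$ therefore gives a
  smooth del Pezzo surface $X$ of degree $2$. It has points over all completions, since
  $Y$ does.

  The N\'eron--Severi torus of $X$ is the product of that of $Y$ with
  $\Res_{F/\QQ}\Gm$. The second factor comes from the exceptional curves, which are
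  defined over $F$ and have degree $1$. Thus, for $\beta'\in\Br\QQ$,
  \begin{equation*}
    e(X)=(e(Y),0)\ne0,\qquad i_*\beta'=(i^Y_*\beta',\beta'_F),
  \end{equation*}
  where $i^Y$ denotes the map $i$ for $Y$.

  For $X_1$, choose $F$ so that it also splits the class $\beta$ of
  Proposition~\ref{prop:quartic}. This only requires finitely many places not to split
  in $F$. Then $e(X_1)=i_*\beta$, and $\beta$ is a Tits class by
  Lemma~\ref{lem:tits}(ii). Now Theorem~\ref{thm:A} applies.

  For $X_2$, choose $F=\QQ(\sqrt{221})$. The second quadric in \eqref{eq:quartic} has
  rank $4$ and discriminant $221$ modulo squares. Its two families of planes cut out two
  pencils of conics on $Y$. These are defined over $F$ and conjugate to each other, and
  their classes add up to $\kappa$. By Lemma~\ref{lem:tits}(i), $\beta'_F=0$ implies
  $i^Y_*\beta'=0$. So $e(X_2)$ is not in the image of $i_*$, and Theorem~\ref{thm:A}
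  excludes every form.
\end{proof}

\section{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  (i) The condition says that $e(X)=i_*\beta$ for some $\beta\in\Br K$. It is necessary
  by Theorem~\ref{thm:A}. If it holds, then $d\beta=\kappa_*e(X)=0$. By the
  Albert--Brauer--Hasse--Noether theorem, $\beta$ is split by a cyclic extension whose
  degree is the order of $\beta$. So $\beta$ is a Tits class by
  Lemma~\ref{lem:tits}(ii), and Theorem~\ref{thm:A} applies.

  (ii) Since $e(X)$ vanishes over all completions, $X$ is unobstructed over them, and
  hence over all finite extensions of $K$. For $d\notin\{2,4\}$,
  Proposition~\ref{prop:degrees} gives $e(X)=0$, so we can take $G=G_0$. For $d=4$, we
  combine Proposition~\ref{prop:degrees}(iii) with (i). The counterexample for $d=2$ is
  the surface $X_2$ of Proposition~\ref{prop:degree2}.
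\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Suppose that $S$ has a tautological $G$-torsor, so that $e(X)=i_*t_G$. If
  $d\in\{1,5,7\}$, then $e(X)=0$ by Proposition~\ref{prop:degrees}(i). If $d=9$, then
  $G_0=Z$, so $t_G=0$ and $e(X)=0$. If $d=6$, or if $d=3$ and $K$ is a number field,
  then $e(X)=0$ by Lemma~\ref{lem:squarefree} and Proposition~\ref{prop:degrees}(ii),
  (iv). In all these cases, $X$ has a universal torsor.

  It remains to list the examples. For $d=2$, take the surface $X_1$ of
  Proposition~\ref{prop:degree2}. For $d=3$, use Proposition~\ref{prop:cubic}. For $d=4$,
  take the surface $Y$ of Proposition~\ref{prop:quartic} and apply
  Theorem~\ref{thm:C}(i). For $d=8$, let $Q$ be a quaternion division algebra over $\QQ$
  with conic $C$, and take $X=C\times C$. Then $G_0=\GL_2$ and $T=\Gm^2$, with $Z$ the
  diagonal. The inner form $G=\GL_1(Q)$ has Tits class $[Q]$, and
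  $e(X)=([Q],[Q])=i_*t_G\ne0$.
\end{proof}

\end{document}
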